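# A counting proof of the combinatorial Broué conjecture for cyclic defect groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Craven's theorem that a unipotent block with cyclic defect group is perversely equivalent to its Brauer correspondent, with the perversity function and bijection predicted by its cyclotomic Hecke algebra. We show that an increasing labelling of the Brauer tree gives a perverse equivalence whose perversity function counts inversions in Green's walk. We then show that Craven's function counts how often the Hecke parameters overtake one another on the unit circle. On the known Brauer trees the two counts agree. Type $E_8$ is included.

## 1. Introduction

### The theorem

Write $\mathbf e(y)=\exp(2\pi\sqrt{-1}\,y)$. Everywhere else, $\pi$ denotes a perversity function.

We use the setting of [C]. Let $G=\mathbf G^F$ be a finite reductive group with parameter $q$. Let $\ell$ be an odd good prime, different from the defining characteristic, that divides $\Phi(q)$ for exactly one cyclotomic factor $\Phi$ of the order polynomial. Thus $\Phi=\Phi_d$, or its usual analogue for the Suzuki and Ree groups. Fix a rational number $t=\kappa/d>0$ such that $\zeta=\mathbf e(t)$ is a root of $\Phi$.

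Let $k$ be algebraically closed of characteristic $\ell$. Let $B$ be a unipotent block of $kG$ with cyclic defect group $D\ne1$, Brauer correspondent $B'$ and $\Phi$-cuspidal pair $(\mathbf L,\lambda)$. Root the Brauer tree of $B$ at its exceptional (non-unipotent) vertex. The other vertices are the $e$ unipotent characters of $B$. Let $S_\chi$ be the simple module on the edge leading from $\chi$ towards the root.

For a rational function $f$ in a fractional power of $z$, let $a(f)$ be its order at $0$ and $A(f)$ its degree. Let $Z(f)$ be its number of zeros minus poles along the path $z^r=\mathbf e(rs)$, $0\le s\le t$, where those at the two ends have weight $\frac12$. All three quantities are additive on products. With $\operatorname{Deg}$ denoting generic degree, put

$$f_\chi=\frac{\operatorname{Deg}\chi}{\operatorname{Deg}\lambda},\qquad m_\chi=\frac{a(f_\chi)+A(f_\chi)}{e},\qquad \pi(\chi)=e\,m_\chi t+Z(f_\chi).$$

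This is Craven's function $\pi_{\kappa/d}$. The bijection is defined using the following known result.

**(A) Degrees** ([BM]; see also [GM, §4.6]). Let $R(z)$ be the generic index $|G:\mathbf L^F|$ with its power of $z$ removed. There are roots of unity $\omega_\chi$ such that the *parameters* $u_\chi=\omega_\chi z^{m_\chi}$ satisfy

$$f_\chi=\pm R\Big/\prod_{\psi\ne\chi}(1-u_\psi/u_\chi).\tag{1}$$

The numbers $u_\chi(\zeta)=\omega_\chi\mathbf e(m_\chi t)$ are, up to a common factor, the $e$ distinct $e$-th roots of unity. The $\omega_\chi$ are described in §5. The set of parameters is stable under complex conjugation of the $\omega_\chi$.

The indecomposable projective $B'$-modules are uniserial of length $|D|$. Index the simple $B'$-modules $T_n$ by integers modulo $e$, so that the projective cover of $T_n$ has factors $T_n,T_{n+1},\dots,T_n$ from the top down. Then $\Omega^2T_n=T_{n+1}$. Place the $2e$ modules $\Omega^jT_0$ on the unit circle so that $\Omega$ acts as multiplication by $\mathbf e(1/2e)$. This placement is unique up to rotation.

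An equivalence $\Theta:D^b(B)\to D^b(B')$ is *perverse*, with perversity $\pi$ and bijection $S_\chi\mapsto T_\chi$, if the following holds for every $\chi$. The module $T_\chi$ occurs once in $H^{-\pi(\chi)}(\Theta S_\chi)$, and every other composition factor of any $H^{-r}(\Theta S_\chi)$ is some $T_\psi$ with $\pi(\psi)<r\le\pi(\chi)$.

**Theorem 1 (combinatorial Broué conjecture).** *The function $\pi$ takes values in $\mathbb Z_{\ge0}$. Let $\chi_0$ minimise $\pi$. The Green correspondent of $S_{\chi_0}$ is one of the modules $\Omega^jT_0$; rotate the circle so that it lies at $\omega_{\chi_0}$. Then a simple module $T_\chi$ lies at $u_\chi(\zeta)$ for each $\chi$, and the Green correspondence lifts to a perverse equivalence with perversity $\pi$ and bijection $S_\chi\mapsto T_\chi$.*

### Previous work

Rickard [R] proved that $B$ and $B'$ are derived equivalent. Perverse equivalences are due to Chuang and Rouquier.

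Theorem 1 outside type $E_8$ is the main theorem of Craven [C], who also treated all but two blocks of $E_8$. He later noted that the labelling of one tree of ${}^2F_4$ was open as well [C′]. Craven, Dudas and Rouquier [CDR] determined the remaining trees and so completed the theorem.

The only proof I know of the passage from the trees to Theorem 1 is that of [C]. It classifies the perverse equivalences by two inductions on the tree. It evaluates $\pi$ type by type to find its minimum. It then deforms the Hecke parameters, by three kinds of move, until they reach a Coxeter configuration. Trees that are not lines are checked for each $\kappa<d$, with a further check for $\kappa\mapsto\kappa+d$.

### What is new

The proof is new. Two counting statements replace all the steps just listed.

* Proposition 3 obtains the equivalence and its bijection directly from a labelling of the tree.
* Proposition 6 is one formula for $\pi$, valid for all types and all $\kappa$. It also gives the minimum of $\pi$.

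Like [C], we take the generic degrees and the Brauer trees as known, and we use Green's walk and the general lifting criterion of [CR]. We use no lemma of [C] and none of its computed values of $\pi$. Its appendix serves only as a list of trees and parameters. A finite inspection of that list remains, but it is done once for all $\kappa$ and needs only mental arithmetic (§5).

We also need the following standard facts.

**(B) Local structure** ([BMM, §§3, 5], [CDR, §3.2]). Let $\varepsilon_\chi=\langle R_{\mathbf L}^{\mathbf G}\lambda,\chi\rangle=\pm1$. Then $\varepsilon_\chi f_\chi(\zeta)$ is a positive real number. The group $D$ is the Sylow $\ell$-subgroup of the centre of $\mathbf L^F$, and $C^\circ_{\mathbf G}(g)=\mathbf L$ for $1\ne g\in D$. Hence $N_G(\langle g\rangle)=N_G(D)$, and $\chi(g)=({}^*R_{\mathbf L}^{\mathbf G}\chi)(1)$ is a positive integer multiple of $\varepsilon_\chi\lambda(1)$.

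In particular, the Green correspondence is given by an exact functor $\Gamma$, restriction followed by projection to $B'$, which is a stable equivalence of Morita type. We discard projective summands from its values.

## 2. Labelled trees give perverse equivalences

Delete the root of the Brauer tree, list the resulting branches anticlockwise, and repeat this list periodically in both directions. This gives an infinite forest $V$, with a shift $v\mapsto v^+$ by one period. We write $S_v$, $m_v$, and so on, for the data of the character of which $v$ is a copy.

Order the children of each vertex anticlockwise, starting from the edge towards the root. *Green's walk* is the depth-first traversal of $V$. Number its steps by $\mathbb Z$. The walk enters $v$ at step $\operatorname{in}(v)$, visits the descendants of $v$, and leaves $v$ at step $\operatorname{out}(v)$. Let $\nu(j)$ be the vertex entered or left at step $j$. The subtree headed by $v$ has

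$$s(v)=\tfrac12\bigl(\operatorname{out}(v)-\operatorname{in}(v)+1\bigr)$$

vertices.

**(C) Green's theorem** ([Gr]; see [HL, §§3.5, 4.2]). There are non-projective uniserial $B$-modules $H_j$ with top $S_{\nu(j)}$ and $\Omega H_j\cong H_{j+1}$. The composition factors of $H_{\operatorname{out}(v)}$ are $S_v$ and the $S_c$ for the children $c$ of $v$. The steps can be numbered so that $\Gamma H_j\cong\Omega^jT_0$. With this numbering, which we fix, $\operatorname{out}(v)$ is even exactly when the character $v$ is positive on $D\setminus\{1\}$.

This determines the Green correspondents of the simple modules, as is well known.

**Lemma 2.** *Let $2b$ be the even one of $\operatorname{in}(v)$, $\operatorname{out}(v)$. Then $\Gamma S_v$ has socle $T_b$ and length congruent to $(-1)^{\operatorname{out}(v)}s(v)$ modulo $|D|$.*

*Proof.* The surjection $H_{2b}\to S_v$ is nonzero in the stable category. It therefore gives a nonzero map from $T_b$ to the uniserial module $\Gamma S_v$.

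Modulo $|D|$, the length of $\Gamma M$ is additive on exact sequences, and for $M=H_{\operatorname{out}(v)}$ it is $(-1)^{\operatorname{out}(v)}$. Each child $c$ of $v$ has $\operatorname{out}(c)\not\equiv\operatorname{out}(v)\pmod2$, and $s(v)=1+\sum_c s(c)$. The length formula follows by induction from the leaves. ∎

**(D) Lifting** ([CR, §§3.1.2, 3.2.1], where it is given for arbitrary symmetric algebras). Let $\pi$ be any function from the simple $B'$-modules to $\mathbb Z_{\ge0}$. For a simple module $T$, put $p=\pi(T)$ and $M_{p+1}=T$. For $r=p,\dots,1$, define:

* $I_r$, the injective hull of $M_{r+1}$;
* $K_r$, the largest submodule of $I_r$ containing $M_{r+1}$ such that all composition factors of $K_r/M_{r+1}$ have $\pi<r$;
* $M_r=I_r/K_r$.

Suppose that, for some bijection $S\mapsto T$ of simple modules, we always have $M_1\cong\Gamma S$. Then $\Gamma$ lifts to a perverse equivalence with this bijection and perversity $\pi$. It sends $S$ to the complex $I_p\to\dots\to I_1\to M_1$.

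**Proposition 3.** *Let $n:V\to\mathbb Z$ be a bijection that increases from child to parent and satisfies $n(v^+)=n(v)+e$. Let $\pi:V\to\mathbb Z_{\ge0}$ satisfy $\pi(v)\equiv\operatorname{out}(v)\pmod 2$ and, for some constant $C$,*

$$\pi(v)=C-\#\{\,j<\operatorname{in}(v): n(\nu(j))>n(v)\,\}.\tag{2}$$

*Then, after adding a constant to $n$, the functor $\Gamma$ lifts to a perverse equivalence with perversity $\pi$ and bijection $S_v\mapsto T_{n(v)}$.*

*Proof.* Identify each vertex $v$ with its label $n(v)$. By (2), $\pi$ has period $e$, so we may put $\pi(T_b)=\pi(b)$. For integers $b$ and $j$, let

$$h_b(j)=C-\#\{\,j'<j:\nu(j')\ge b\,\}.$$

The set is finite because $\nu(j)-j/2$ is periodic.

*Step 1: a recursion.* The steps strictly between $\operatorname{in}(b)$ and $\operatorname{out}(b)$ have labels less than $b$. Therefore

$$h_{b+1}(\operatorname{in}(b))=h_b(\operatorname{in}(b))=\pi(b),\qquad h_b(\operatorname{out}(b))=\pi(b)-1.\tag{3}$$

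Suppose $\nu(j)>b$. Either $j>\operatorname{out}(b)$, and then $h_{b+1}(j)\le\pi(b)$; or $j<\operatorname{in}(b)$, and then $h_{b+1}(j)>\pi(b)$. Hence

$$h_b(j)=\begin{cases}h_{b+1}(j)-2&\text{if }\pi(b)\ge h_{b+1}(j),\\ h_{b+1}(j)&\text{otherwise.}\end{cases}\tag{4}$$

For fixed $j$ and $b\ll0$, the first case holds and $h_b(j+1)=h_b(j)-1$. So there is a constant $\gamma$, independent of $j$, with $h_b(j)=2b-j+\gamma$ for $b\ll0$.

By (3) and (4), $h_b(\operatorname{out}(v))\equiv\pi(v)-1\equiv\operatorname{out}(v)-1\pmod 2$ for $b\le v$. Thus $\gamma$ is odd. Adding $1$ to all labels lowers $\gamma$ by $2$, so we may assume $\gamma=-1$.

Since $\pi\ge0$, once $h_b(j)\le0$ the first case of (4) applies for all smaller $b$. Therefore

$$b\le\nu(j)\ \text{ and }\ h_b(j)\le0\quad\Longrightarrow\quad h_b(j)=2b-j-1.\tag{5}$$

*Step 2: the modules in (D).* Fix $v$, and take $T=T_v$ and $p=\pi(v)$. Define

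$$b_{p+1}=b_p=v,\qquad b_{r-1}=\max\{\,b<b_{r+1}:\pi(b)\ge r\,\}\quad(r=p,\dots,1).$$

We claim that $M_r$ is non-projective and uniserial, with top $T_{b_r}$ and socle $T_{b_{r-1}}$. This holds for $r=p+1$. Suppose it holds for $r+1$. The factors of $I_r$ above $M_{r+1}$ are $T_{b_{r+1}-1},T_{b_{r+1}-2},\dots$, ending at the top $T_{b_r}$. Since $\pi(b_r)\ge r$, the submodule $K_r$ is proper, and it stops just below $T_{b_{r-1}}$. This proves the claim.

It also shows that the lengths of $M_r$ and $M_{r+1}$ add up to $|D|-(b_{r+1}-b_{r-1}-1)$. By descending induction,

$$\operatorname{length}M_r\equiv b_{r-1}-b_r+\tfrac12\bigl(1-(-1)^{p-r}\bigr)\pmod{|D|}.\tag{6}$$

*Step 3: comparison.* Let $j_r=\operatorname{out}(v)$ if $r\equiv p\pmod 2$, and $j_r=\operatorname{in}(v)$ otherwise. Then

$$h_{b_r}(j_r)=r-1\qquad(0\le r\le p+1).$$

For $r=p+1$ and $r=p$ this is (3). If $h_{b_{r+1}}(j)=r$, then by (4) the value $h_b(j)$ stays at $r$ as $b$ decreases, until it drops to $r-2$ at $b=b_{r-1}$. This gives the other cases.

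Now (5) gives $j_0=2b_0$ and $j_1=2b_1-1$. So $M_1$ has socle $T_{j_0/2}$, and by (6) its length is congruent to

$$\tfrac12\bigl(j_0-j_1+(-1)^p\bigr)=(-1)^ps(v).$$

An indecomposable $B'$-module is determined by its socle and its length. Lemma 2 therefore gives $M_1\cong\Gamma S_v$, and (D) applies. ∎

## 3. Craven's function counts overtakings

From now on $\pi$ is Craven's function. The parity argument in the next lemma is his [C, §4].

**Lemma 4.** *The number $\pi(v)$ is an integer congruent to $\operatorname{out}(v)$ modulo $2$, and $m_v\ge0$.*

*Proof.* The function $f_\chi$ is positive on $(1,\infty)$, and its nonzero zeros and poles lie on the unit circle. Measure the argument of $f_\chi(\mathbf e(s))$ in half-turns. Just after $s=0$ it is half the order of $f_\chi$ at $1$. It then grows at the constant rate $a(f_\chi)+A(f_\chi)$, and changes by one at each zero or pole, counted with multiplicity. At $s=t$ it is therefore $\pi(\chi)$ modulo $2$. By (B), $\pi(\chi)$ is an integer and $(-1)^{\pi(\chi)}=\varepsilon_\chi$. This is the sign of $\chi$ on $D\setminus\{1\}$, so (C) gives the congruence.

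Formula (1) shows that $a(f_\chi)\ge0$. For $1\neq g\in D$ we have $\chi(1)\ge|\chi(g)|\ge\lambda(1)$ by (B), so $f_\chi(q)\ge1$. The same argument, with the same $g$ and the same generic data, applies to $F^r$ for all $r\equiv1$ modulo a suitable integer. Thus $f_\chi(q^r)\ge1$ for infinitely many $r$, and $A(f_\chi)\ge0$. ∎

Put $\langle y\rangle=\frac12(\lfloor y\rfloor+\lceil y\rceil)$ and $(\!(y)\!)=y-\langle y\rangle$. The sawtooth function $(\!(y)\!)$ is odd and has period $1$. For $r>0$,

$$Z\bigl(1-\mathbf e(\beta)z^r\bigr)=\langle\beta+rt\rangle-\langle\beta\rangle=rt-(\!(\beta+rt)\!)+(\!(\beta)\!).\tag{7}$$

**Lemma 5.** $Z(R)=t\deg R$.

*Proof.* The order formula gives

$$R=\pm\prod_i(1-\epsilon_iz^{d_i})\Big/\prod_i(1-\epsilon_i'z^{d_i'}).$$

Here $d_i$ and $d_i'$ are the degrees of the basic invariants of the Weyl groups $W$ and $W_{\mathbf L}$ on their common reflection space $U$. The numbers $\epsilon_i$ and $\epsilon_i'$ are the eigenvalues on these invariants of the twist $w\phi$ defining $\mathbf L$. In each degree they are stable under complex conjugation.

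The multisets $\{\epsilon_i\zeta^{d_i}\}$ and $\{\epsilon_i'\zeta^{d_i'}\}$ coincide. This is a standard fact of Springer theory (see [BLM]), for the following reason. As $\mathbf L$ is $\Phi$-split, $W_{\mathbf L}$ is the stabiliser in $W$ of a vector fixed by $\sigma=\zeta w\phi$. The $\sigma$-equivariant map $U/W_{\mathbf L}\to U/W$ is étale at that point, so $\sigma$ has the same eigenvalues on the two cotangent spaces.

Now apply (7) to each factor of $R$. The terms $(\!(\beta+rt)\!)$ cancel between numerator and denominator. The terms $(\!(\beta)\!)$ sum to zero in each, by conjugation. ∎

Choose real numbers $\theta_v$, for $v\in V$, with $\mathbf e(\theta_v)=\omega_v$ and $\theta_{v^+}=\theta_v+1$. Think of $v$ as a particle on the real line that starts at $\theta_v$ and moves with speed $m_v$. At time $t$ it is at

$$x_v=\theta_v+m_vt.$$

By (A), the $x_v$ are distinct and fill a coset of $\frac1e\mathbb Z$.

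Say that $w$ *overtakes* $v$ if $\theta_w\le\theta_v$ and $x_w>x_v$. Give this event weight $\frac12$ if $\theta_w=\theta_v$, and weight $1$ otherwise. Let $N^+(v)$ be the weighted number of particles that $v$ overtakes, and $N^-(v)$ the weighted number that overtake $v$. Finally, put

$$\eta(v)=\sum_\psi(\!(\theta_v-\theta_\psi)\!),$$

where $\psi$ runs over one copy of each of the $e$ characters. This number does not depend on $t$.

**Proposition 6.** *For every $v$,*

$$\pi(v)=2t\deg R-\eta(v)-2N^-(v)=2e\,m_vt+\eta(v)-2N^+(v).$$

*Proof.* Along our path, $1-u_\psi/u_v$ vanishes exactly when $v$ meets a copy of $\psi$. So (1) and Lemma 5 give

$$\pi(v)=e\,m_vt+t\deg R-N^+(v)-N^-(v).$$

Counting the same meetings with signs gives

$$N^+(v)-N^-(v)=\sum_\psi\bigl(\langle x_v-x_\psi\rangle-\langle\theta_v-\theta_\psi\rangle\bigr)=t\sum_\psi(m_v-m_\psi)+\eta(v),$$

because $\sum_\psi(\!(x_v-x_\psi)\!)=\sum_{j=0}^{e-1}(\!(j/e)\!)=0$. Applying $a+A$ to (1) gives $\sum_\psi(m_v-m_\psi)=e\,m_v-\deg R$. Now eliminate $N^+(v)$ or $N^-(v)$. ∎

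## 4. Proof of Theorem 1

Call the set of characters with a given $\omega$ a *series*. We use three properties of the known trees, which are checked in §5. The first extends the shape predicted in the Coxeter case by Hiss, Lübeck and Malle [HLM].

**(T1)** Each series is a path that runs away from the root and ends in a leaf, and $m$ strictly decreases along it. Green's walk meets these leaves in the anticlockwise order of their $\omega$.

Given (T1), choose the $\theta_v$ to be constant on each copy of a series and strictly increasing along the leaves of $V$. The other two properties refer to this choice. Parents and ancestors are taken in $V$, so the root is excluded.

**(T2)** If $w$ is the parent of $v$, then $x_w>x_v$.

**(T3)** $\eta(v)=\sum_w\operatorname{sgn}(\theta_w-\theta_v)$, where $w$ runs over the ancestors of $v$.

Put $n(v)=e\,x_v+\text{const}$, with the constant chosen so that $n$ is a bijection $V\to\mathbb Z$. Then $n(v^+)=n(v)+e$, and $n$ increases from child to parent by (T2).

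**The two counts agree.** Fix $v$. Every other vertex $w$ is of one of four kinds.

1. The walk leaves $w$ before entering $v$. Comparing the leaves of their series gives $\theta_w<\theta_v$. So $w$ contributes $2$ to $2N^-(v)$ if $n(w)>n(v)$, and $0$ otherwise.
2. The vertex $w$ is an ancestor of $v$. Then $x_w>x_v$, so $w$ contributes $1-\operatorname{sgn}(\theta_w-\theta_v)$.
3. The vertex $w$ is a descendant of $v$. Then $x_w<x_v$, so $w$ contributes $0$.
4. The walk enters $w$ after leaving $v$. Then $\theta_w>\theta_v$, so $w$ contributes $0$.

Before step $\operatorname{in}(v)$, vertices of the first kind occur twice, ancestors once, and the others not at all. Adding (T3), we obtain

$$2N^-(v)+\eta(v)=\#\{\,j<\operatorname{in}(v):n(\nu(j))>n(v)\,\}.$$

By Proposition 6, formula (2) holds with $C=2t\deg R$.

**The minimum of $\pi$.** Suppose that $w$ overtakes $v$. Then $n(w)>n(v)$, and $\operatorname{in}(w)<\operatorname{in}(v)$ by the list above. Every step counted in (2) for $w$ is also counted for $v$, and so is the step $\operatorname{in}(w)$. Hence $\pi(w)>\pi(v)$.

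A character $\chi_0$ that minimises $\pi$ therefore overtakes nothing. Proposition 6 gives

$$\pi(\chi_0)=2e\,m_{\chi_0}t+\eta(\chi_0).$$

By (1), the character with the conjugate parameter has the same degree, hence the same $m$ and the same minimal $\pi$. So it satisfies the same equation, with the opposite value of $\eta$. Thus $\eta(\chi_0)=0$, and by Lemma 4,

$$\pi(\chi_0)=2e\,m_{\chi_0}t\ge0.\tag{8}$$

**Conclusion.** By Lemma 4, (2) and (8), all hypotheses of Proposition 3 hold. So $\Gamma$ lifts to a perverse equivalence with perversity $\pi$ and bijection $S_v\mapsto T_{e x_v+\text{const}}$. Rotate the circle so that the image $T_\chi$ of each $S_\chi$ lies at $\mathbf e(x_\chi)=u_\chi(\zeta)$.

As $\pi(\chi_0)$ is minimal, the equivalence sends $S_{\chi_0}$ to $T_{\chi_0}[\pi(\chi_0)]$. Hence $\Gamma S_{\chi_0}\cong\Omega^{-\pi(\chi_0)}T_{\chi_0}$. By (8), this module lies at

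$$\mathbf e\bigl(x_{\chi_0}-\pi(\chi_0)/2e\bigr)=\omega_{\chi_0}.$$

Our rotation is therefore the one specified in Theorem 1. ∎

## 5. The known trees satisfy (T1)–(T3)

The three properties concern only the tree and the parameters. These come from the one $F$-simple factor of $\mathbf G$ that $D$ does not centralise. If there is no such factor, then $e=1$ and the properties are trivial. Restriction of scalars replaces $z$ by $z^r$, which amounts to replacing $t$ by $rt$. So, as in [C], we may take the root system to be irreducible.

Suppose that the tree is a line, that $\omega$ is $+1$ on one side of the root and $-1$ on the other, and that $m$ decreases away from the root. One side may be empty. Then (T1) and (T2) are immediate. Both sides of (T3) vanish, since $(\!(0)\!)=(\!(\frac12)\!)=0$. Call such a tree a *monotone line*.

### Classical groups

Encode a $\beta$-set $X$, or a symbol $(X,Y)$, as a set of monomials:

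* $z^i$ for $i\in X$, in type $A$;
* $(-z)^i$ for $i\in X$, in type ${}^2A$;
* $z^i$ for $i\in X$ and $-z^i$ for $i\in Y$, in the other types.

Let $\mathcal Z$ be the set for $\lambda$, taken with sufficiently many entries. Each $\chi$ in $B$ arises by adding one hook or cohook, that is, by multiplying one element of $\mathcal Z$ by a fixed monomial $\rho$. Call the new element $y_\chi$.

By Fong and Srinivasan [FS1, FS2], the tree is a line, its two sides are distinguished by the sign of $y_\chi$, and $\deg y_\chi$ increases away from the root. By [BM, §2], $u_\chi$ is a fixed monomial times $1/y_\chi$. So the tree is a monotone line. If the symbol of $\lambda$ is degenerate, then $\pm y$ give the same character, there is only one side, and $y_\chi^2$ replaces $y_\chi$.

The formula for $u_\chi$ is quickly checked. Let $\mathcal M$ be the set of all monomials of the allowed form and of degree less than $\deg\rho$. Write $y=y_\chi$. Up to sign and a factor independent of $\chi$, the degree formulas of [Ca, §13.8] give $f_\chi$ as

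$$\prod_{y'\in\mathcal Z,\ \rho y'\ne y}\frac{y-y'}{y-\rho y'}\ \prod_{y'\in\mathcal M}\frac1{y-y'}.$$

Since $\lambda$ is a core or cocore, $\rho\mathcal Z\sqcup\mathcal M=\mathcal Z\sqcup\{y_\psi\}_\psi$. The product therefore collapses to $1\big/\bigl((y-y/\rho)\prod_{\psi\ne\chi}(y-y_\psi)\bigr)$. This is proportional to the right side of (1) with $u_\chi=1/y_\chi$.

### Exceptional groups

These trees are due to Burkhardt, Shamash, Geck, Hiss, Lübeck, Malle, Craven, Dudas and Rouquier; see [CDR] for the sources and the last cases. They are listed with their parameters in [C, Appendix].

Formula (1) does not distinguish two conjugate parameters. As in [C], we draw the series $\omega=1$ to the right of the root, and of two conjugate characters the one above the real stem has $\operatorname{Im}\omega>0$. This convention and (A) correct a few evident misprints in that list, for $E_7$ with $d=2$ and for $E_8$ with $d=1,9,15$.

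Reading the parameters along the trees shows that every line is monotone and that every other tree satisfies (T1). Each of these other trees is symmetric about its real stem, and the reflection replaces $\theta$ by $-\theta$. The real series $\theta=0$ and $\theta=\frac12$ hang from the root and have $\eta=0$ by symmetry. It remains to check (T2) and (T3) for the series with $0<\theta<\frac12$ and their mirror images.

The table lists all these series, with the following notation.

* $\mu_0$ is the size of the series $\theta=0$. The size of another series is shown in brackets when it exceeds $1$.
* "Parent" is the parent of the top vertex of the series. Here $\bullet$ is the root, and $\alpha_j$ is the $j$-th vertex from the top of the series $\theta=\alpha$.
* "Gap" is $m(\text{parent})-m(\text{top})$.

A row naming several groups covers all their blocks of that shape.

| Group; $d$ | $e$ | $\mu_0$ | $\theta$ | Parent | Gap | $\eta$ |
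|---|---|---|---|---|---|---|
| ${}^2B_2$; 8′ | 4 | 2 | 1/8 | $0_1$ | 1 | −1 |
| ${}^2B_2$; 8″ | 4 | 2 | 3/8 | $\bullet$ | | 0 |
| $G_2$; 3 | 6 | 3 | 1/6 | $0_1$ | 1 | −1 |
| $G_2$; 6 | 6 | 3 | 1/3 | $\bullet$ | | 0 |
| ${}^2G_2$; 4 | 6 | 2 | 1/12, 5/12 | $0_1,\bullet$ | 1 | −1, 0 |
| ${}^2G_2$; 12′ | 6 | 2 | 1/12, 1/4 | $0_1,0_1$ | 1, 1 | −1, −1 |
| ${}^2G_2$; 12″ | 6 | 2 | 1/4, 5/12 | all $\bullet$ | | all 0 |
| $F_4$; 8 | 8 | 5 | 1/4 | $0_1$ | 3 | −1 |
| $F_4$; 12 | 12 | 5 | 1/4, 1/3 | all $\bullet$ | | all 0 |
| ${}^2F_4$; 12 | 6 | 3 | 1/6 | $0_1$ | 4 | −1 |
| ${}^2F_4$; 24′ | 12 | 3 | 1/8 [2], 1/6, 1/4 | $0_1,(\frac18)_1,(\frac18)_1$ | 1, 1, 1 | −1, −2, −2 |
| ${}^2F_4$; 24″ | 12 | 3 | 1/6, 1/4, 3/8 [2] | all $\bullet$ | | all 0 |
| $E_6$; 9 | 9 | 7 | 1/3 | $0_1$ | 4 | −1 |
| $E_6,E_7,E_8$; 12 | 12 | 7 | 1/3 | $\bullet$ | | 0 |
| ${}^2E_6$; 12 | 12 | 5 | 1/6 | $0_1$ | 3 | −1 |
| ${}^2E_6$; 18 | 9 | 5 | 1/3 | $\bullet$ | | 0 |
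| $E_7,E_8$; 9 | 18 | 7 | 1/6, 1/3 | $0_1,(\frac12)_1$ | ≥3, ≥2 | −1, 1 |
| $E_7$; 10 | 10 | 8 | 1/4 | $0_2$ | 7/2 | −2 |
| $E_7,E_8$; 14 | 14 | 8 | 1/4 | $0_1$ | ≥9/2 | −1 |
| $E_7,E_8$; 18 | 18 | 8 | 1/4, 1/3 [2] | all $\bullet$ | | all 0 |
| $E_8$; 12 | 12 | 9 | 1/6 | $0_3$ | 3 | −3 |
| $E_8$; 15 | 30 | 9 | 1/6 [3], 1/5, 1/3, 2/5 | $0_1,(\frac16)_1,(\frac12)_1,(\frac12)_2$ | 3, 1, 3, 2 | −1, −2, 1, 2 |
| $E_8$; 18 | 18 | 9 | 1/6, 1/3 | $0_2,\bullet$ | 4 | −2, 0 |
| $E_8$; 20 | 20 | 9 | 1/5, 1/4, 2/5 | $0_1,0_1,(\frac12)_1$ | 6, 6, 3 | −1, −1, 1 |
| $E_8$; 24 | 24 | 9 | 1/6, 1/4, 1/3 [3] | $0_1,\bullet,\bullet$ | 5 | −1, 0, 0 |
| $E_8$; 30 | 30 | 9 | 1/6, 1/5, 1/4 [2], 1/3 [3], 2/5 | all $\bullet$ | | all 0 |

**Checking (T2).** Within a series, (T2) follows from (T1). For the top of a series and for its mirror image, it follows from

$$\text{gap}\cdot t>|\theta(\text{parent})-\theta(\text{top})|.$$

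It suffices to check this for the least possible $t$. That value is $1/d$, except that it is $3/8$, $5/12$ and $5/24$ for $d=8'$, $12'$ and $24'$ respectively. The inequality holds in every row.

**Checking (T3).** The function $\theta\mapsto\sum_\psi(\!(\theta-\theta_\psi)\!)$ vanishes at $0$, has slope $e$, and drops at each series by the size of that series. Hence

$$\eta=e\theta-\#\{\text{characters with angle in }[0,\theta]\},$$

where characters at the two endpoints have weight $\frac12$. This gives the last column. For example, for $E_8$ and $d=15$ the values are $5-6$, $6-8$, $10-9$ and $12-10$.

The right side of (T3) is $0$ for parent $\bullet$, is $-j$ for parent $0_j$, and is $j$ for parent $(\frac12)_j$. For the parents $(\frac18)_1$ and $(\frac16)_1$, which themselves hang from $0_1$, it is $-2$. These values agree with the last column in every row. This completes the proof of Theorem 1 in all types.

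**Example.** Take $G_2$ and $t=1/3$, and use the labels $n=6x$. One period of Green's walk reads

$$4,1,1,2,0,0,2,3,3,4,5,5.$$

The first occurrences of $0,1,2,3,4,5$ are preceded by $4,1,1,1,0,0$ larger labels. Since $C=2t\deg R=4$, formula (2) gives $\pi=0,3,3,3,4,4$, the values found in [C].

## References

[BLM] C. Bonnafé, G. I. Lehrer and J. Michel, *Twisted invariant theory for reflection groups*, Nagoya Math. J. 182 (2006), 135–170.

[BM] M. Broué and G. Malle, *Zyklotomische Heckealgebren*, Astérisque 212 (1993), 119–189.

[BMM] M. Broué, G. Malle and J. Michel, *Generic blocks of finite reductive groups*, Astérisque 212 (1993), 7–92.

[Ca] R. W. Carter, *Finite Groups of Lie Type: Conjugacy Classes and Complex Characters*, Wiley, 1985.

[C] D. A. Craven, *Perverse equivalences and Broué's conjecture II: the cyclic case*, arXiv:1207.0116.

[C′] D. A. Craven, *The Brauer trees of non-crystallographic groups of Lie type*, arXiv:1507.01884.

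[CDR] D. A. Craven, O. Dudas and R. Rouquier, *The Brauer trees of unipotent blocks*, J. Eur. Math. Soc. 22 (2020), 2821–2877; arXiv:1701.07097.

[CR] D. A. Craven and R. Rouquier, *Perverse equivalences and Broué's conjecture*, Adv. Math. 248 (2013), 1–58; arXiv:1010.1378.

[FS1] P. Fong and B. Srinivasan, *Brauer trees in GL(n,q)*, Math. Z. 187 (1984), 81–88.

[FS2] P. Fong and B. Srinivasan, *Brauer trees in classical groups*, J. Algebra 131 (1990), 179–225.

[GM] M. Geck and G. Malle, *The Character Theory of Finite Groups of Lie Type: A Guided Tour*, Cambridge University Press, 2020.

[Gr] J. A. Green, *Walking around the Brauer tree*, J. Austral. Math. Soc. 17 (1974), 197–213.

[HL] G. Hiss and C. Lassueur, *The classification of the trivial source modules in blocks with cyclic defect groups*, Algebr. Represent. Theory 24 (2021), 673–698; arXiv:1908.07833.

[HLM] G. Hiss, F. Lübeck and G. Malle, *The Brauer trees of the exceptional Chevalley groups of type E₆*, Manuscripta Math. 87 (1995), 131–144.

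[R] J. Rickard, *Derived categories and stable equivalence*, J. Pure Appl. Algebra 61 (1989), 303–317.
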